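\documentclass[11pt,twoside]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{thm0}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem0}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\kg}{\mathfrak g}
\newcommand{\ks}{\mathfrak s}
\newcommand{\sld}{\mathfrak{sl}_2}
\newcommand{\eps}{\varepsilon}
\newcommand{\scal}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{The uncertainty principle for the generators of a Lie group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Let $G$ be a connected Lie group and let $X_1,\dots,X_r$ generate its Lie algebra $\kg$. In a unitary representation $\rho$ of $G$ we have $\rho(\exp tX_j)=e^{itA_j}$, with self-adjoint operators $A_j$. The uncertainty principle raises the following problem:

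\medskip
{\bf Problem}
{\sl Can a vector have its spectrum in $[-T,T]$ for all the $A_j$ at once? If not, how much of it must lie outside this interval?}
\medskip

For the Heisenberg group, with $A_1=x$ and $A_2=D_x$, the answer is given by the theorems of Amrein and Berthier \cite{AB} and Benedicks \cite{BEN}, and with the right order of the constant by Nazarov \cite{NAZ}. The books and surveys \cite{HJ,FOSI} tell this story.

Much less is known for other groups. The inequality on variances holds in any unitary representation (Kraus \cite{KRAUS}, Christensen \cite{CHR}), but it gives no information for large $T$. Goodman \cite{GOOD} showed that non-trivial irreducible unitary representations of non-compact simple groups have no non-zero entire vector, which is a qualitative statement about the whole Lie algebra. Estimates have been obtained for particular representations. Ghobber and Jaming \cite{GJ} treated the Fourier--Bessel transform, which belongs to a lowest weight representation of $\sld(\R)$. Shubin, Vakilian and Wolff \cite{SVW} treated the operators $q(x)$ and $q'(D)$ given by two non-degenerate quadratic forms, for small $T$; see also \cite{BD,DEM}. To our knowledge the problem has remained open for general groups, generators and representations. We prove:

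\begin{thm0}\label{thm:intro}
Assume that no non-zero quotient of $\kg$ is abelian or compact, and let $\Omega$ be a compact subset of $G$. There is a constant $C$ such that, for every unitary representation $\rho$, every vector $v$ and every $T\ge0$,
$$\sup_{g\in\Omega}\|\rho(g)v-v\|\le Ce^{CT}\max_j\|1_{\{|A_j|>T\}}v\|.$$
In particular, if $\rho$ does not have almost invariant vectors, then
$$\|v\|\le C_\rho\,e^{CT}\max_j\|1_{\{|A_j|>T\}}v\|.$$
\end{thm0}

The hypothesis holds for semi-simple groups without compact factors and for the Poincar\'e group. The generators are arbitrary and the first constant does not depend on the representation. The hypothesis on $\kg$ is necessary when $G$ is simply connected, and the exponent linear in $T$ is optimal in every non-trivial representation. We consider only intervals here, not general sets of finite measure.

Our proof uses neither the unitary dual nor orthogonality, so it applies to isometric representations on any Banach space. It has two parts. The first one passes from the generators to all of $\kg$. It is a form, stable under exponentially small errors, of the theorems on separate analyticity of Flato and Simon \cite{FLSI}, Damlakhi and Helffer \cite{DH} and Helffer and Mattera \cite{HM}. We borrow Gaussian wave packets and their inversion formula from analytic microlocal analysis \cite{SJ}, and the principle that regularity propagates along complex leaves from Hanges and Treves \cite{HT}. The second part is an iteration in $\sld(\R)$ which lowers $T$ until the vector is almost invariant.

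Section 1 contains the definitions and, in section 1.3, the main results. Section 2 is devoted to the example of $\sld$ and to the identity on which the iteration rests. In section 3 we establish estimates valid on any Lie group. In section 4 we prove the main results and give some applications.

\section{Notations and definitions.}

\subsection{Band-limited vectors.}

A {\sl representation} is a strongly continuous representation $\rho$ of $G$ by isometries of a complex Banach space $V$. We fix a scalar product on $\kg$, put $n=\dim\kg$ and write $e^Z$ for $\exp Z$.

\begin{defin}
For $Z\in\kg$ and $T\ge0$, let $V(Z,T)$ be the space of vectors $w$ such that $w(t)=\rho(e^{tZ})w$ extends to an entire function of exponential type at most $T$. We denote by $d_{Z,T}(v)$ the distance from $v$ to $V(Z,T)$.
\end{defin}

Spaces of this kind are known as Bernstein spaces, see \cite{PES}. If $\rho$ is unitary and $\rho(e^{tZ})=e^{itA}$, the Paley--Wiener theorem gives $d_{Z,T}(v)=\|1_{\{|A|>T\}}v\|$. In general $d_{Z,T}$ is a seminorm bounded by the norm and non-increasing in $T$. For $g\in G$ and real $\lambda\ne0$,
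\begin{equation}\label{equ:cov}
d_{Z,T}(\rho(g)v)=d_{\Ad(g^{-1})Z,T}(v),\qquad d_{\lambda Z,|\lambda|T}=d_{Z,T}.
\end{equation}

If $w\in V(Z,T)$, then $w'(0)\in V(Z,T)$. The inequalities of Bernstein and Phragm\'en--Lindel\"of \cite{BOAS} give, for $t$ real, $z$ complex and $k\ge1$,
\begin{equation}\label{equ:bern}
\|w^{(k)}(t)\|\le T^{k-1}\|w'(0)\|,\qquad \|w(z)-w\|\le|z|e^{T|\mathrm{Im}\,z|}\|w'(0)\|.
\end{equation}
Taylor's formula at order two then shows that
\begin{equation}\label{equ:der}
\|w'(0)\|\le \frac2h\|w(h)-w\|\qquad\textrm{for }0<h\le1/T.
\end{equation}

We measure the failure of invariance by
$$\osc(v)=\sup_{|Z|\le1}\|\rho(e^Z)v-v\|\le2\|v\|.$$
For a subalgebra $\ks$ we define $\osc_\ks(v)$ by restricting $Z$ to $\ks$. The function $g\mapsto\|\rho(g)v-v\|$ is subadditive. Hence it is bounded on any compact set by a constant times $\osc(v)$, and
\begin{equation}\label{equ:osc}
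\|\rho(e^Z)v-v\|\le(1+|Z|)\osc(v),\qquad\osc(\rho(g)v)\le(1+\|\Ad g^{-1}\|)\osc(v).
\end{equation}

\subsection{Generators.}

From now on $X_1,\dots,X_r$ generate $\kg$. Unless otherwise stated, constants may depend on $G$ and on the $X_j$, but not on $\rho$, $v$, $T$ or the parameter $N$ below. We recall a form of Chow's theorem \cite[Ch.~2]{MONT}.

\begin{lem}\label{lem:chow}
There is an integer $m$ such that, for $Z$ small enough, $e^Z$ is a product of at most $m$ factors $e^{tX_j}$ with $|t|\le m|Z|^{1/m}$.
\end{lem}

\begin{proof}
Choose a basis $Z_1,\dots,Z_n$ of $\kg$ made of iterated brackets of the $X_j$. If $Z_k$ has length $l$, the corresponding commutator of the elements $e^{sX_j}$ is $\exp(s^lZ_k+O(s^{l+1}))$. Let $c_k(u)$ be this commutator for $s=u^{1/l}$, $u\ge0$, and put $c_k(-u)=c_k(u)^{-1}$. The curve $c_k$ is of class $C^1$ and $c_k'(0)=Z_k$. We conclude by the inverse function theorem applied to $c_1(u_1)\cdots c_n(u_n)$.
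\end{proof}

It follows that the groups $e^{\R X_j}$ generate $G$, and that
\begin{equation}\label{equ:gen}
\osc(v)\le C\max_j\sup_{|t|\le1}\|\rho(e^{tX_j})v-v\|.
\end{equation}

\begin{defin}
Let $T\ge1$ and $N\ge1$. A vector $v$ is {\sl $(T,N)$-concentrated} if $\osc(v)\le1$ and $d_{X_j,T}(v)\le e^{-N}$ for all $j$.
\end{defin}

For such a vector there are $w_j\in V(X_j,T)$ with $\|v-w_j\|\le2e^{-N}$. Then $\osc(w_j)\le5$, and (\ref{equ:bern}), (\ref{equ:der}) with $h=1/T$ give
\begin{equation}\label{equ:wj}
\|w_j^{(k)}(t)\|\le CT^k\qquad(t\in\R,\ k\ge1).
\end{equation}

\subsection{Main results.}

The following statements are proved in section \ref{sec:proof}.

\begin{thm}\label{thm:main}
Assume that no non-zero quotient of $\kg$ is abelian or compact. There is a constant $C$ such that, for every representation, every vector $v$ and every $T\ge0$,
\begin{equation}\label{equ:main}
\osc(v)\le Ce^{CT}\max_jd_{X_j,T}(v).
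\end{equation}
\end{thm}

Without any assumption on $\kg$ we have:

\begin{thm}\label{thm:main2}
Let $\ks$ be a subalgebra of $\kg$ isomorphic to $\sld(\R)$ and let $\delta>0$. There is a constant $C$ such that, for every representation, every vector $v$ and every $T\ge0$,
$$\osc_\ks(v)\le\delta\osc(v)+Ce^{CT}\max_jd_{X_j,T}(v).$$
\end{thm}

Theorem \ref{thm:main} is optimal in the following sense.

\begin{prop}\label{prop:opt}
(1) If $G$ is simply connected and $\kg$ has a non-zero abelian or compact quotient, there is a unitary representation in which (\ref{equ:main}) fails for every $C$.

(2) Every non-trivial representation has a vector $v$ with $\osc(v)>0$ and $\max_jd_{X_j,T}(v)=O(e^{-cT})$ for some $c>0$.
\end{prop}

\begin{proof}[Proof of theorem \ref{thm:intro}]
The first inequality is (\ref{equ:main}) for unitary $\rho$. The absence of almost invariant vectors means that $\osc(v)\ge\kappa\|v\|$ for some $\kappa>0$ and all $v$, which gives the second one.
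\end{proof}

\section{Example: the $\sld$-case}

We take the basis
$$H=\begin{pmatrix}1&0\\0&-1\end{pmatrix}\qquad
E=\begin{pmatrix}0&1\\0&0\end{pmatrix}\qquad
F=\begin{pmatrix}0&0\\1&0\end{pmatrix}$$
and the generators $E$, $F$. In the oscillator representation on $L^2(\R)$ they give, up to sign, the operators $x^2/2$ and $D_x^2/2$. Theorem \ref{thm:intro} then reads
$$\|f\|\le Ce^{Ca^2}\left(\|f\|_{L^2(|x|>a)}+\|\hat f\|_{L^2(|\xi|>a)}\right),$$
which is Nazarov's inequality for intervals. The Gaussian shows that $a^2$ cannot be improved. Thus for the generators $x$, $D_x$ of the Heisenberg algebra, which has an abelian quotient, the exponent is $T^2$ and not $T$.

The reason for the linear exponent in $\sld$ is that the flow of $E$, run for a time $R$, turns $F$ into a vector close to $-R^2E$. More precisely:

\begin{lem0}\label{lem:sl2}
Let $R>1$, let $s>0$ be defined by $\tanh s=1/R$, and let $h=e^{-s(E+F)}$. Then
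$$\Ad(e^{-RE})F=-(R^2-1)\Ad(h)E,\qquad\Ad(e^{-RF})E=-(R^2-1)\Ad(h)F.$$
\end{lem0}

\begin{proof}
We have $\Ad(e^{-RE})F=F-RH-R^2E$ and
$$\Ad(h)E=\cosh^2\!s\;E+\cosh s\sinh s\;H-\sinh^2\!s\;F=\frac{R^2E+RH-F}{R^2-1}.$$
The second formula follows by the automorphism which exchanges $E$ and $F$.
\end{proof}

We will see that an estimate on a $(T,N)$-concentrated vector can be carried along the flow of $E$ for a time $R$ almost as large as $N/T$. The gain $R^2$ is larger than this ratio, and this will allow us to lower $T$.

\section{General results on concentrated vectors.}

In this section $G$ is any connected Lie group.

\subsection{Propagation of smallness.}

We call a seminorm $p$ on $V$ {\sl contractive} if $p(u)\le\|u\|$ for all $u$.

\begin{lem}\label{lem:line}
Let $v$ be $(T,N)$-concentrated, let $p$ be contractive and put $f(t)=p(\rho(e^{tX_j})v)$. If $J\subset[-R,R]$ is an interval of length $\ell>0$ and $k\ge1$ is an integer, then
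$$\sup_{[-R,R]}f\le\Big(\frac{8R}\ell\Big)^k\Big(\sup_Jf+4e^{-N}\Big)+C\Big(\frac{4eTR}k\Big)^k,$$
where $C$ does not depend on $p$, $J$, $R$, $k$.
\end{lem}

\begin{proof}
Let $P$ be the Taylor polynomial of degree $k-1$ of $w_j(t)$ at the middle of $J$. By (\ref{equ:wj}), $\|\rho(e^{tX_j})v-P(t)\|$ is at most $2e^{-N}+C(T\ell/2)^k/k!$ on $J$, and at most $2e^{-N}+C(2TR)^k/k!$ on $[-R,R]$. Chebyshev's inequality on the growth of polynomials, applied to the linear forms dominated by $p$, gives
$$\sup_{[-R,R]}p\circ P\le(8R/\ell)^k\sup_Jp\circ P.$$
We combine these three inequalities and use $k!\ge(k/e)^k$.
\end{proof}

\begin{prop}\label{prop:propag}
Let $U$ be a non-empty open subset of $G$ and let $\gamma>0$. There is a constant $K$ such that, if $v$ is $(T,N)$-concentrated with $N\ge KT$ and $p$ is contractive,
$$p(v)\le e^{\gamma N}\Big(\sup_{g\in U}p(\rho(g)v)+e^{-N}\Big).$$
\end{prop}

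\begin{proof}
Write a point of $U$ as a product of elements $e^{tX_j}$. By continuity there are indices $j_1,\dots,j_q$ and intervals $J_1,\dots,J_q$, of the same length $\ell$ and contained in some $[-R,R]$, such that $e^{t_1X_{j_1}}\cdots e^{t_qX_{j_q}}\in U$ whenever $t_l\in J_l$ for all $l$. Put $a_0=p(v)$ and
$$a_l=\sup_{t_1\in J_1,\dots,t_l\in J_l}p\big(\rho(e^{t_1X_{j_1}}\cdots e^{t_lX_{j_l}})v\big).$$
Let $\Lambda=8R/\ell$, choose $\beta>0$ with $q\beta\log\Lambda\le\gamma/2$ and take $k=\lceil\beta N\rceil$. If $K$ is large, then $4eTR/k\le e^{-2/\beta}$, so that the last term in lemma \ref{lem:line} is at most $e^{-N}$.

Fix $t_1,\dots,t_{l-1}$ in their intervals. The seminorm $p\circ\rho(e^{t_1X_{j_1}}\cdots e^{t_{l-1}X_{j_{l-1}}})$ is contractive. Applying lemma \ref{lem:line} to it and evaluating at $t=0$, we get
$$a_{l-1}+e^{-N}\le6\Lambda^k(a_l+e^{-N}).$$
Finally $(6\Lambda^k)^q\le(6\Lambda)^qe^{\gamma N/2}\le e^{\gamma N}$ for $K$ large, since $N\ge K$.
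\end{proof}

\subsection{Wave packets.}

For a unit vector $\omega\in\kg$, $N\ge1$ and $0<\eps\le1$, we define
$$\varphi_\omega(Y)=(1+2i\scal\omega Y)\,e^{-N(\scal YY-i\scal\omega Y)},\qquad
B_{\omega,\eps}v=\int_\kg(\rho(e^{\eps Y})v-v)\,\varphi_\omega(Y)\,dY.$$
The scalar product is extended bilinearly, so that $\varphi_\omega$ is entire on the complexification of $\kg$. The norm of the operator $B_{\omega,\eps}$ is bounded by a constant depending only on $n$.

\begin{lem}\label{lem:ell}
Let $0<\kappa\le1\le M$. There are $\eps_0,c,C>0$ with the following property. Assume that $|X|\le M$, $|\scal\omega X|\ge\kappa$, $\osc(u)\le M$ and $d_{X,N}(u)\le e^{-N}$. Then $\|B_{\omega,\eps}u\|\le Ce^{-cN}$ for $0<\eps\le\eps_0$.
\end{lem}

\begin{proof}
Choose $X_0=\pm X/|X|$ with $\scal\omega{X_0}\ge\kappa_0=\kappa/M$. As $|X|\ge\kappa$, there is $w\in V(X_0,N/\kappa)$ with $\|u-w\|\le2e^{-N}$. It is enough to estimate $B_{\omega,\eps}w$. We have $\osc(w)\le M+4$, so (\ref{equ:bern}) and (\ref{equ:der}) give, for the orbit of $w$ under $X_0$,
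\begin{equation}\label{equ:grow}
\|w(z)-w\|\le CN|z|e^{N|\mathrm{Im}\,z|/\kappa}.
\end{equation}

For $Y'$ orthogonal to $X_0$, define $\Theta(Y',t)$ by the Campbell--Hausdorff formula so that $e^{\eps\Theta}=e^{\eps Y'}e^{\eps tX_0}$. On a fixed bounded complex domain and for $\eps$ small, $\Theta$ is holomorphic and $\Theta=Y'+tX_0+O(\eps)$, together with its first derivatives. Hence it is a diffeomorphism from the real cylinder $\{|Y'|\le1,|t|\le1\}$ onto a set containing the ball $|Y|\le1/2$. Its Jacobian $\mathcal J$ is holomorphic and bounded. By (\ref{equ:osc}), the complement of this set contributes $O(e^{-N/4})$ to $B_{\omega,\eps}w$. The remaining part is
$$\int_{|Y'|\le1}\int_{-1}^1\big(\rho(e^{\eps Y'})w(\eps t)-w\big)\,\varphi_\omega(\Theta(Y',t))\,\mathcal J(Y',t)\,dt\,dY'.$$

The integrand is holomorphic in $t$. We replace $[-1,1]$ by the three other sides of the rectangle with vertices $\pm1$, $\pm1+i\kappa_0/2$. For $t=a+ib$ on these sides and $Y=Y'+tX_0$,
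$$\mathrm{Re}\big(\scal YY-i\scal\omega Y\big)\ge a^2+b(\kappa_0-b)\ge\kappa_0^2/4.$$
With (\ref{equ:grow}), the integrand is $O\big(Ne^{-N(\kappa_0^2/4-C\eps)}\big)$ on the new path. This proves the lemma if $\eps_0$ is small.
\end{proof}

The generators alone leave out the directions $\omega$ orthogonal to them. These are recovered by propagation.

\begin{prop}\label{prop:packet}
There are $\eps_0,c,C,K>0$ such that, if $v$ is $(T,N)$-concentrated with $N\ge KT$, then $\|B_{\omega,\eps}v\|\le Ce^{-cN}$ for all unit vectors $\omega$ and all $0<\eps\le\eps_0$.
\end{prop}

\begin{proof}
The span of the vectors $\Ad(g)X_j$ is an ideal containing the generators, so it is $\kg$. By compactness of the sphere, there are $\kappa\in(0,1]$ and finitely many non-empty relatively compact open subsets of $G$ with the following property: for each $\omega$, one of these sets $U$ and one index $j$ satisfy
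$$|\scal\omega{\Ad(g)X_j}|\ge\kappa\qquad\textrm{for all }g\in U.$$
By (\ref{equ:cov}) and (\ref{equ:osc}), lemma \ref{lem:ell} applies to $u=\rho(g)v$ and $X=\Ad(g)X_j$, with a fixed $M$. Hence $\|B_{\omega,\eps}\rho(g)v\|\le Ce^{-cN}$ on $U$, and we may assume $c\le1$. We now apply proposition \ref{prop:propag} with $\gamma=c/2$, taking for $p$ a fixed multiple of $\|B_{\omega,\eps}\,\cdot\,\|$.
\end{proof}

\subsection{From the generators to the Lie algebra.}

We need a stable version of Bernstein's approximation theorem for analytic functions.

\begin{lem}\label{lem:approx}
Let $0<t_0\le1\le b$. There is a constant $L$ with the following property. Let $N\ge2$, $|Z|\le1$ and $\osc(v)\le1$. Let $\Phi$ be a $V$-valued function, holomorphic near the disc $|t|\le t_0$ and bounded on it by $e^{bN}$. If
$$\|\rho(e^{tZ})v-v-\Phi(t)\|\le\eta\qquad\textrm{for }t\in[-t_0,t_0],$$
then $d_{Z,LN}(v)\le LN(\eta+e^{-N})$.
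\end{lem}

\begin{proof}
Put $f(t)=\rho(e^{tZ})v-v$, $l=\lceil N\rceil$ and $\tau=t_0e^{-b-1}$. Let $P$ be the Taylor polynomial of $\Phi$ at $0$ of degree $l-1$. Cauchy's inequalities and the bound $\|f(t)\|\le1+|t|$ give
$$\|f(t)-P(t)\|\le\begin{cases}\eta+2e^{-N}&\textrm{if }|t|\le\tau,\\(l+2)e^{bN}(|t|/\tau)^l&\textrm{if }|t|\ge\tau.\end{cases}$$
Let $a=e^{b+1}/\tau$ and
$$\chi(t)=\frac{\sin4alt}{\pi t}\Big(\frac{\sin at}{at}\Big)^{2l}.$$
We have $|\chi(t)|\le2al\min(1,|at|^{-2l})$. The Fourier transform of $\chi$ is supported in $[-6al,6al]$ and equal to $1$ near $0$. Hence $w=\int\chi(t)\rho(e^{tZ})v\,dt$ belongs to $V(Z,6al)$, and $\int\chi P=P(0)$. So
$$w-v=\int\chi f=\Phi(0)+\int\chi\,(f-P).$$
Here $\|\Phi(0)\|\le\eta$. The integral over $|t|\le\tau$ is $O(l(\eta+e^{-N}))$, and the integral over $|t|\ge\tau$ is $O(le^{bN}(a\tau)^{-2l})=O(le^{-N})$.
\end{proof}

\begin{thm}\label{thm:all}
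There are $c_1\in(0,1)$, $C_1$ and $K_1$ such that, if $v$ is $(T,N)$-concentrated with $N\ge K_1T$, then
$$d_{Z,C_1N}(v)\le e^{-c_1N}\qquad\textrm{for all }Z\in\kg\textrm{ with }|Z|\le1.$$
\end{thm}

\begin{proof}
Throughout the proof $N$ is large, $T\le N$, and $c>0$ may decrease from line to line. We take $\eps_0$ from proposition \ref{prop:packet}, small enough for the Campbell--Hausdorff formula to apply below. Put
$$\Psi(Y)=N^ne^{-N\scal YY}\int_{|\xi|\le1}e^{iN\scal\xi Y}d\xi,\qquad I_\eps=\int_\kg(\rho(e^{\eps Y})v-v)\Psi(Y)\,dY.$$
The number $\mu=\int\Psi=\pi^{n/2}\int_{|\zeta|\le\sqrt N}e^{-|\zeta|^2/4}d\zeta$ is bounded below by a positive constant.

Let us first show that $I_{\eps_0}$ is small. The divergence theorem on the ball $|\xi|\le1$, applied to the vector field $(\xi+2iY)e^{iN\scal\xi Y}$, gives
$$n\Psi(Y)+\scal Y{\nabla\Psi(Y)}=N^n\int_{|\omega|=1}\varphi_\omega(Y)\,d\omega.$$
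Writing $I_\eps$ as an integral in the variable $\eps Y$, we deduce
$$-\eps\frac{dI_\eps}{d\eps}=N^n\int_{|\omega|=1}B_{\omega,\eps}v\,d\omega.$$
Let $\eps_1=\eps_0e^{-mN}$, with $m$ as in lemma \ref{lem:chow}. Proposition \ref{prop:packet} gives $\|I_{\eps_0}-I_{\eps_1}\|\le CN^{n+1}e^{-cN}$.

By (\ref{equ:wj}), $\|\rho(e^{tX_j})v-v\|\le CT|t|+4e^{-N}$. So lemma \ref{lem:chow} gives $\|\rho(e^{\eps_1Y})v-v\|\le CNe^{-N}$ for $|Y|\le1$. The domain $|Y|\ge1$ contributes $O(N^ne^{-N})$ to $I_{\eps_1}$. We conclude that $\|I_{\eps_0}\|\le e^{-cN}$.

Now let $|Z|\le1$. Applying the isometry $\rho(e^{tZ})$ to $I_{\eps_0}$, we get for $t$ real
\begin{equation}\label{equ:rep}
\Big\|\mu\,(\rho(e^{tZ})v-v)-\int_\kg(\rho(e^{tZ}e^{\eps_0Y})v-v)\Psi(Y)\,dY\Big\|\le e^{-cN}.
\end{equation}
For $|Y'|\le1$, define $\Lambda_t(Y')$ by the Campbell--Hausdorff formula so that $e^{\eps_0\Lambda_t(Y')}=e^{-tZ}e^{\eps_0Y'}$. If $t_0$ is small, $\Lambda_t$ is holomorphic in $t$ near the disc $|t|\le t_0$ and is $C^1$-close to the identity, uniformly in $Z$. Let $\mathcal J_t$ be its Jacobian and put
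$$\Phi(t)=\frac1\mu\int_{|Y'|\le1}(\rho(e^{\eps_0Y'})v-v)\,\Psi(\Lambda_t(Y'))\,\mathcal J_t(Y')\,dY'.$$
The function $\Psi$ is entire and is $O(N^ne^{6N})$ on the complex ball of radius $2$. So $\Phi$ is holomorphic and $\|\Phi\|\le e^{7N}$ on the disc.

For $t$ real, $\mu\Phi(t)$ is the integral in (\ref{equ:rep}) restricted to the image of $\Lambda_t$. This image contains the ball $|Y|\le1/2$, so the rest of the integral is $O(N^ne^{-N/4})$. Hence $\|\rho(e^{tZ})v-v-\Phi(t)\|\le e^{-cN}$ on $[-t_0,t_0]$, and lemma \ref{lem:approx} concludes the proof.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

\subsection{Reduction to $\sld$}

Theorem \ref{thm:all} loses the large ratio $N/T$. In a subalgebra isomorphic to $\sld(\R)$ this ratio can be restored.

\begin{prop}\label{prop:red}
Let $(E,H,F)$ be an $\sld$-triple in $\kg$ and let $K\ge1$. There is $K'$ such that, if $v$ is $(T,N)$-concentrated with $N\ge K'T$, then
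$$d_{E,T'}(v)\le e^{-N'}\quad\textrm{and}\quad d_{F,T'}(v)\le e^{-N'},$$
where $N'=c_1N/2$ and $T'=N'/K\ge1$.
\end{prop}

\begin{proof}
Let $Z=E/(2|E|)$ and $p=d_{Z,C_1N}$. The set $U=\{g\in G\mid|\Ad(g^{-1})Z|<1\}$ is an open neighborhood of $1$. By (\ref{equ:cov}) and theorem \ref{thm:all}, $p(\rho(g)v)\le e^{-c_1N}$ for $g\in U$.

Choose $s$ such that $2|E|C_1e^{-2s}\le c_1/(2K)$ and put $a=e^{-sH}$. We apply proposition \ref{prop:propag} to the seminorm $p\circ\rho(a)$ and the open set $a^{-1}U$, with $\gamma=c_1/4$. For $K'$ large we get
$$p(\rho(a)v)\le2e^{-3c_1N/4}\le e^{-N'}.$$
As $\Ad(a^{-1})Z=e^{2s}Z$, formula (\ref{equ:cov}) shows that $p(\rho(a)v)\ge d_{E,T'}(v)$. The proof for $F$ is the same, with $-H$ in place of $H$.
\end{proof}

\subsection{The iteration}

In this section $\kg=\sld(\R)$, with any scalar product, and the generators are $E$ and $F$.

\begin{lem}\label{lem:step}
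There is $K_2$ with the following property. If $v$ is $(T,N)$-concentrated and $K=N/T\ge K_2$, there is $s\in[0,2K^{-3/4}]$ such that $v'=\rho(e^{s(E+F)})v$ satisfies
$$d_{E,T'}(v')\le e^{-N'},\qquad d_{F,T'}(v')\le e^{-N'},$$
with $T'=TK^{-1/4}$ and $N'=NK^{-1/8}$.
\end{lem}

\begin{proof}
The vectors $\Ad(e^{-tE})F$ are bounded for $|t|\le1$. By theorem \ref{thm:all} and (\ref{equ:cov}), there is a constant $C_2$ such that $p=d_{F,C_2N}$ satisfies $p(\rho(e^{tE})v)\le e^{-c_1N}$ for $|t|\le1$.

We apply lemma \ref{lem:line} with $J=[-1,1]$, $R=K^{3/4}$ and $k=\lceil2N'\rceil$. Note that $N'=TK^{7/8}$ is large with $K$. For $K$ large we have
$$k\log(4R)\le3NK^{-1/8}\log(4K)\le c_1N/2,\qquad 4eTR/k\le2eK^{-1/8}\le1/e.$$
Therefore
$$p(\rho(e^{RE})v)\le5e^{-c_1N/2}+Ce^{-2N'}\le e^{-N'}.$$

Define $s$ by $\tanh s=1/R$, so that $s\le2/R$. By lemma \ref{lem:sl2} and (\ref{equ:cov}), the left hand side is $d_{E,T''}(v')$, where
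$$T''=\frac{C_2N}{R^2-1}\le2C_2TK^{-1/2}\le T'.$$
Exchanging $E$ and $F$ gives the other inequality, with the same $s$.
\end{proof}

\begin{prop}\label{prop:iter}
For each $\delta>0$ there is $K$ such that every $(T,N)$-concentrated vector with $N\ge KT$ satisfies $\osc(v)\le\delta$.
\end{prop}

\begin{proof}
We may assume that $N=KT$. After dividing $v$ by a fixed constant $\ge1$, we may also assume by (\ref{equ:osc}) that $\osc(\rho(e^{\sigma(E+F)})v)\le1$ for all $\sigma\in[0,1]$.

Starting from $(v_0,T_0,N_0)=(v,T,N)$, we apply lemma \ref{lem:step} repeatedly as long as $T_l\ge1$. The ratios $K_{(l)}=N_l/T_l$ satisfy
$$K_{(l+1)}=K_{(l)}^{9/8},\qquad T_{l+1}=T_lK_{(l)}^{-1/4}.$$
For $K$ large, the sum of the successive values of $s$ is at most $1/2$. Hence all the vectors $v_l$ have $\osc(v_l)\le1$, and each step is justified.

After finitely many steps we have $T_{l+1}<1\le T_l$. Then $N_{l+1}=T_lK_{(l)}^{7/8}\ge K^{7/8}$, and $v_{l+1}$ is $(1,N_{l+1})$-concentrated. One more application of the lemma gives $u=\rho(e^{\sigma(E+F)})v$, with $\sigma\in[0,1]$, such that
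$$d_{E,\tau}(u)\le\eta,\quad d_{F,\tau}(u)\le\eta,\qquad\textrm{where }\tau=K^{-7/32},\ \eta=\exp(-K^{49/64}).$$

Choose $w\in V(E,\tau)$ with $\|u-w\|\le2\eta$. For $t\ge1$, the element $e^{tE}$ is the conjugate of $e^E$ by $e^{(\log t)H/2}$. So (\ref{equ:osc}) gives $\|w(t)-w\|\le C(1+\log t)$. Taking $h=1/\tau$ in (\ref{equ:der}), we obtain
$$\sup_{|t|\le1}\|\rho(e^{tE})u-u\|\le C\tau(1+\log(1/\tau))+4\eta.$$
The same bound holds for $F$, and it tends to $0$ as $K\to\infty$. By (\ref{equ:gen}) and (\ref{equ:osc}), $\osc(u)$ and then $\osc(v)$ are as small as we wish.
\end{proof}

\subsection{Proof of the main theorems}

\begin{proof}[Proof of theorem \ref{thm:main2}]
Let $(E,H,F)$ be a standard basis of $\ks$. Take $K\ge1$ from proposition \ref{prop:iter}, applied to the connected subgroup with Lie algebra $\ks$, and then $K'$ from proposition \ref{prop:red}. Put $T_1=\max(T,1)$, $N=K'T_1$ and $\eta=\max_jd_{X_j,T}(v)$. We may assume $\osc(v)>0$.

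If $\eta\le e^{-N}\osc(v)$, the vector $v/\osc(v)$ is $(T_1,N)$-concentrated. The two propositions give $\osc_\ks(v)\le\delta\osc(v)$. Otherwise $\osc_\ks(v)\le\osc(v)\le e^{K'(1+T)}\eta$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main}]
Let $\kg_0$ be the subalgebra generated by all the subalgebras of $\kg$ isomorphic to $\sld(\R)$. It is stable under $\Ad(G)$, so it is an ideal. If $\kg_0\ne\kg$, then $\kg/\kg_0$ has a quotient which is abelian and non-zero, or simple. By hypothesis this quotient is simple and non-compact, so it contains a copy of $\sld(\R)$. By Levi's theorem this copy lifts to $\kg$, which contradicts the definition of $\kg_0$.

Thus $\kg$ is generated by finitely many subalgebras $\ks_1,\dots,\ks_q$ isomorphic to $\sld(\R)$. Applying (\ref{equ:gen}) to the union of orthonormal bases of these subalgebras, we get $\osc(v)\le C_0\max_l\osc_{\ks_l}(v)$. It remains to apply theorem \ref{thm:main2} to each $\ks_l$ with $\delta=1/(2C_0)$.
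\end{proof}

\begin{proof}[Proof of proposition \ref{prop:opt}]
In case (1), $G$ has a non-trivial finite dimensional unitary representation. In it, $V(X_j,T)=V$ for all $j$ when $T$ is large.

For (2), analytic vectors are dense by Nelson's theorem \cite{NEL}, so one of them, say $v$, is not invariant. We normalize it by $\osc(v)=1$. For $|Z|\le1$, lemma \ref{lem:approx} applies for all $N\ge2$ with $\Phi(t)=\rho(e^{tZ})v-v$ and $\eta=0$. This gives $d_{Z,LN}(v)\le LNe^{-N}$, and (\ref{equ:cov}) concludes.
\end{proof}

\subsection{Applications}

We begin with a theorem of Hardy type and a theorem of Liouville type.

\begin{cor}
Assume that no non-zero quotient of $\kg$ is abelian or compact.

(1) There is $a>0$, depending only on the generators, such that in any unitary representation a vector in the domain of all the operators $e^{a|A_j|}$ is $G$-invariant.

(2) Let $f$ be a bounded function on $G$ and let $T\ge0$. If all the functions $t\mapsto f(ge^{tX_j})$ extend to entire functions of exponential type at most $T$, then $f$ is constant.
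\end{cor}

\begin{proof}
In (1) we have $d_{X_j,T}(v)=O(e^{-aT})$. We take $a>C$ and let $T\to\infty$ in (\ref{equ:main}).

In (2), Bernstein's inequality and lemma \ref{lem:chow} show that $f$ belongs to the space $V$ of bounded functions on which right translations are continuous for the uniform norm. Its derivatives of order $k$ along $X_j$ are bounded by $T^k\|f\|_\infty$, so $f\in V(X_j,T)$. By (\ref{equ:main}), $f$ is invariant.
\end{proof}

Theorem \ref{thm:main2} gives an estimate of the norm for groups which do not satisfy this hypothesis.

\begin{cor}\label{cor:gap}
Let $G$ be any connected Lie group, and let $S$ be a connected Lie subgroup with Lie algebra $\ks\simeq\sld(\R)$. If $\rho|_S$ does not have almost invariant vectors, there is a constant $C$, depending on $\rho$, such that
$$\|v\|\le Ce^{CT}\max_jd_{X_j,T}(v)\qquad(v\in V,\ T\ge0).$$
\end{cor}

\begin{proof}
We have $\osc_\ks(v)\ge\kappa\|v\|$ for some $\kappa>0$, and $\osc(v)\le2\|v\|$. Take $\delta=\kappa/4$.
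\end{proof}

Let us apply this to quadratic Hamiltonians. If $Q$ is a real quadratic form on $\R^{2d}$, we denote by $Q^w$ its Weyl quantization, a self-adjoint operator on $L^2(\R^d)$.

\begin{cor}
Let $Q_1,\dots,Q_r$ be real quadratic forms on $\R^{2d}$. Assume that the Lie algebra which they generate under the Poisson bracket contains a copy of $\sld(\R)$. Then
$$\|f\|\le Ce^{CT}\max_j\|1_{\{|Q_j^w|>T\}}f\|\qquad(f\in L^2(\R^d),\ T\ge0).$$
\end{cor}

\begin{proof}
The groups $e^{itQ^w}$ are the one-parameter groups of the metaplectic representation, and the Wigner transform is covariant for the linear action of the symplectic group on $\R^{2d}$ \cite[Ch.~4]{FOL}. Let $G$ be the connected subgroup generated by the flows of the $Q_j$, and let $S\subset G$ correspond to $\sld(\R)$. By corollary \ref{cor:gap}, we only have to show that $S$ does not have almost invariant vectors in $L^2(\R^d)$.

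Suppose that $(f_k)$ is a sequence of almost invariant unit vectors. The normalized squares of their Wigner transforms are absolutely continuous probability measures on $\R^{2d}$, almost invariant under $S$ in total variation. Project $\R^{2d}$ equivariantly onto a non-trivial irreducible $S$-module $M$, and push these measures to the projective space of $M$. A weak limit is an $S$-invariant probability measure. Under $e^{tE}$ every point tends to the highest weight line, so this measure is the Dirac mass at that line. Using $F$, it is also the Dirac mass at the lowest weight line, a contradiction.
\end{proof}

\begin{rem}
The forms may mix positions and momenta, as $x^2+\xi^2$ and $x\xi$ do. The hypothesis also holds in the situation of \cite{SVW}, where $Q_1=q(x)$ and $Q_2=q'(\xi)$ with $q$, $q'$ non-degenerate. Indeed, the two Hamiltonian matrices are then nilpotent and their bracket is invertible. So the algebra they generate has no non-zero compact semi-simple quotient and is not solvable.
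\end{rem}

\begin{thebibliography}{99}

\bibitem{AB} W.~O. Amrein and A.~M. Berthier, \emph{On support properties of $L^p$-functions and their Fourier transforms}, J. Funct. Anal. \textbf{24} (1977), 258--267.

\bibitem{BEN} M.~Benedicks, \emph{On Fourier transforms of functions supported on sets of finite Lebesgue measure}, J. Math. Anal. Appl. \textbf{106} (1985), 180--183.

\bibitem{BOAS} R.~P. Boas, \emph{Entire functions}, Academic Press, 1954.

\bibitem{BD} A.~Bonami and B.~Demange, \emph{A survey on uncertainty principles related to quadratic forms}, Collect. Math., Vol. Extra (2006), 1--36.

\bibitem{CHR} J.~G. Christensen, \emph{The uncertainty principle for operators determined by Lie groups}, J. Fourier Anal. Appl. \textbf{10} (2004), 541--544.

\bibitem{DH} M.~Damlakhi and B.~Helffer, \emph{Analyticit\'e et it\'er\'es d'un syst\`eme de champs non elliptique}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{13} (1980), 397--403.

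\bibitem{DEM} B.~Demange, \emph{Uncertainty principles associated to non-degenerate quadratic forms}, M\'em. Soc. Math. France \textbf{119} (2009).

\bibitem{FLSI} M.~Flato and J.~Simon, \emph{Separate and joint analyticity in Lie groups representations}, J. Funct. Anal. \textbf{13} (1973), 268--276.

\bibitem{FOL} G.~B. Folland, \emph{Harmonic analysis in phase space}, Princeton University Press, 1989.

\bibitem{FOSI} G.~B. Folland and A.~Sitaram, \emph{The uncertainty principle: a mathematical survey}, J. Fourier Anal. Appl. \textbf{3} (1997), 207--238.

\bibitem{GJ} S.~Ghobber and P.~Jaming, \emph{Strong annihilating pairs for the Fourier--Bessel transform}, J. Math. Anal. Appl. \textbf{377} (2011), 501--515.

\bibitem{GOOD} R.~Goodman, \emph{Analytic and entire vectors for representations of Lie groups}, Trans. Amer. Math. Soc. \textbf{143} (1969), 55--76.

\bibitem{HT} N.~Hanges and F.~Treves, \emph{Propagation of holomorphic extendability of CR functions}, Math. Ann. \textbf{263} (1983), 157--177.

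\bibitem{HJ} V.~Havin and B.~J\"oricke, \emph{The uncertainty principle in harmonic analysis}, Springer, 1994.

\bibitem{HM} B.~Helffer and C.~Mattera, \emph{Analyticit\'e et it\'er\'es r\'eduits d'un syst\`eme de champs de vecteurs}, Comm. Partial Differential Equations \textbf{5} (1980), 1065--1072.

\bibitem{KRAUS} K.~Kraus, \emph{A further remark on uncertainty relations}, Z. Physik \textbf{201} (1967), 134--141.

\bibitem{MONT} R.~Montgomery, \emph{A tour of subriemannian geometries, their geodesics and applications}, Amer. Math. Soc., 2002.

\bibitem{NAZ} F.~L. Nazarov, \emph{Local estimates for exponential polynomials and their applications to inequalities of the uncertainty principle type}, Algebra i Analiz \textbf{5} (1993), no.~4, 3--66.

\bibitem{NEL} E.~Nelson, \emph{Analytic vectors}, Ann. of Math. (2) \textbf{70} (1959), 572--615.

\bibitem{PES} I.~Pesenson, \emph{Bernstein--Nikolskii and Plancherel--Polya inequalities in $L_p$-norms on non-compact symmetric spaces}, Math. Nachr. \textbf{282} (2009), 253--269.

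\bibitem{SVW} C.~Shubin, R.~Vakilian and T.~Wolff, \emph{Some harmonic analysis questions suggested by Anderson--Bernoulli models}, Geom. Funct. Anal. \textbf{8} (1998), 932--964.

\bibitem{SJ} J.~Sj\"ostrand, \emph{Singularit\'es analytiques microlocales}, Ast\'erisque \textbf{95} (1982).

\end{thebibliography}

\end{document}
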